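\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\D}{{\Delta}}
\newcommand{\G}{{\Gamma}}
\newcommand{\tA}{{\widetilde{A}}}
\newcommand{\sh}{{\sigma}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title[A Short Proof of a Haagerup Inequality]
{A Short Proof of the Haagerup Inequality for $\tA_1\times\tA_1$ and
$\tA_2$ Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramagge, Robertson and Steger carried Haagerup's inequality over to
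groups acting freely on the vertices of an $\tA_1\times\tA_1$ or $\tA_2$
building. Their theorem is derived here, for both types at once, from one
geometric fact about triples of vertices and three applications of the
Cauchy--Schwarz inequality. For $\tA_2$ buildings the argument gives the
optimal constant, which they had conjectured.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a free group and let $g\in\CC\G$ vanish off the reduced words
of length~$n$. An inequality of U.~Haagerup \cite[Lemma~1.4]{Hag} says
that
\[
\|f*g\|_2\le (n+1)\,\|f\|_2\,\|g\|_2 \qquad (f\in\ell^2(\G)).
\]
A polynomial bound of this kind is known as property~(RD) \cite{Jo}. Word
hyperbolic groups have it \cite{Jo,Harp}, and the earliest examples of
higher rank are due to J.~Ramagge, G.~Robertson and T.~Steger \cite{RRS}.

They replace the Cayley tree by a building $\D$ of type
$\tA_1\times\tA_1$ or $\tA_2$, and distance by the {\bf shape}
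$\sh(x,y)\in\NN^2$, whose definition is recalled in \S\ref{shapes}. Put
\[
N(m,n)=
\begin{cases}
(m+1)(n+1) & \text{for type $\tA_1\times\tA_1$,}\\
\frac12(m+1)(n+1)(m+n+2) & \text{for type $\tA_2$.}
\end{cases}
\]
We give a short proof of the following.

\begin{thm}\label{main}
Let $\G$ be a group of shape-preserving automorphisms of an
$\tA_1\times\tA_1$ or $\tA_2$ building, acting freely on the vertices, and
let $v_0$ be a vertex. If $g\in\CC\G$ is supported on
$\{\gamma : \sh(v_0,\gamma v_0)=(m,n)\}$, then
\[
\|f*g\|_2\le N(m,n)\,\|f\|_2\,\|g\|_2
\qquad\text{for all } f\in\ell^2(\G).
\]
\end{thm}

\noindent
The building need not be locally finite, nor the action cocompact. The
theorem contains \cite[Theorem~1.1]{RRS}, where the $\tA_2$ constant is
$N(m,n)\sqrt{\max(m,n)+1}$. It also confirms the conjecture, made there,
that the square root can be dropped. By \S\ref{transitive}, no smaller
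function of $(m,n)$ will do.

The proof in \cite{RRS} classifies the ways in which a retraction from
infinity can fold a parallelogram. It then reduces, through several block
decompositions, to a trilinear form on equilateral triangles, and bounds
that form by a separate $T^*T$ argument. V.~Lafforgue \cite{Laf} distilled
the method into conditions (H), (K$_a$) and (K$_b$), which imply
property~(RD); see also \cite[\S4]{Cha}. M.~Talbi \cite{Tal} developed an
approach by deformation of triangles. Recently A.~Boyer and T.~Nguyen
\cite{BN} combined the foldings with interpolation on the boundary. For
free cocompact actions on thick, locally finite $\tA_2$ buildings they
obtain the constant $N(m,n)\sqrt{m+n+1}$, and they obtain $N(m,n)$ when
the action is simply transitive and $g$ is radial.

The proof below needs no boundary, no foldings and no estimate for
triangles. We bound $\|f*g\|_2^2$ directly by $N(m,n)$ times a sum of
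$N(m,n)$ inner products, each of which pairs a function built from $f$
alone with one built from $g$ alone.

Several of the ideas are inherited, although every lemma is proved here
from textbook facts on buildings. Lemma~\ref{between} is essentially
\cite[Lemma~1.4]{RRS}. Summing over orbits, splitting the convolution into
$N(m,n)$ parts, and passing from one side of a rhombus to the other all
come from \cite{RRS}. The statement of Lemma~\ref{core} and the middle
step in the proof of Lemma~\ref{rhombus} are exact forms of Lafforgue's
(K$_a$) and (K$_b$). The minimal triangle used for Lemma~\ref{core} is the
quasi-median of metric graph theory, which V.~Chepoi showed to be
equilateral in any weakly modular graph; see \cite[\S2.2]{CCHO}.

\subsection{The buildings and their shape function}\label{shapes}

Write $\cV$ for the set of vertices of $\D$ and $d$ for the graph metric
on~$\cV$. Elements of $\NN^2$, where $0\in\NN$, are added and compared
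coordinatewise, and $|(m,n)|=m+n$.

An $\tA_1\times\tA_1$ building is a product of two trees, and $\sh(x,y)$
is the pair of distances in the two factors.

In an $\tA_2$ building each vertex $x$ has a type $\tau(x)\in\ZZ/3\ZZ$,
and each apartment is a Euclidean plane tiled by equilateral triangles,
the chambers. We use three standard facts
\cite[Chapter~4 and \S11.2]{AB}.
\begin{itemize}
\item[(B1)] Any two simplices lie in an apartment. Between two such
apartments there is a type-preserving isomorphism fixing both simplices.
\item[(B2)] For a chamber $C$ of an apartment $\cA$ there is a
type-preserving simplicial retraction $r\colon\D\to\cA$ which is an
isomorphism on each apartment containing~$C$.
\item[(B3)] The straight segment between two points is the same in every
apartment containing them.
\end{itemize}
In an apartment containing the vertices $x$ and $y$ we can write
\begin{equation}\label{coords}
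y=x+me_1+ne_2,\qquad m,n\in\NN,
\end{equation}
where $\{x,x+e_1,x+e_2\}$ is a chamber and $\tau(x+e_k)=\tau(x)+k$. Then
$\sh(x,y)=(m,n)$, which is well defined by~(B1). The retraction in (B2)
does not increase~$d$, so $d$ may be computed inside any apartment. By
(B1) and (B2), $\sh(v,r(w))=\sh(v,w)$ for every vertex $v$ of $C$ and
every $w\in\cV$.

Let $(m,n)^*$ mean $(m,n)$ in type $\tA_1\times\tA_1$ and $(n,m)$ in
type~$\tA_2$. For both types,
\[
d(x,y)=|\sh(x,y)|\qquad\text{and}\qquad \sh(y,x)=\sh(x,y)^*.
\]
Call a sequence of vertices $(x_0,\dots,x_k)$ {\bf geodesic} if
$\sum_i d(x_{i-1},x_i)=d(x_0,x_k)$. It remains so if we reverse it, delete
terms, or replace two consecutive terms by a geodesic sequence joining
them.

\begin{lem}\label{between}
If $(x,w,y)$ is geodesic, then $\sh(x,y)=\sh(x,w)+\sh(w,y)$, and $w$ is
determined by $x$, $y$ and $\sh(x,w)$.
\end{lem}

\begin{proof}
For a product of trees, argue in each factor. In type $\tA_2$, fix an
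apartment $\cA$ containing $x$ and~$y$. In the notation of
\eqref{coords}, the shortest edge paths from $x$ to $y$ inside $\cA$
consist of $m$ steps $e_1$ and $n$ steps~$e_2$. It is therefore enough to
show that every shortest edge path $x,x_1,\dots,y$ of $\D$ lies in~$\cA$.
Apply the same description in an apartment containing $y$ and the edge
$\{x,x_1\}$. It shows that $x_1$ is a vertex of the smallest simplex
containing an initial piece of the straight segment from $x$ to~$y$. So
$x_1\in\cA$ by~(B3), and we finish by induction on $d(x,y)$.
\end{proof}

\subsection{Free actions and convolutions}\label{kernels}

Let $\G$ be as in Theorem~\ref{main}, and write $[Q]$ for the orbit of
$Q\in\cV^k$ under the diagonal action. For a $\G$-invariant function
$\Phi\ge0$ on $\cV^k$ put
\[
\|\Phi\|_2^2=\sum_{[Q]}\Phi(Q)^2 .
\]
Since $Q$ has trivial stabilizer, the orbits in $\cV^{k+l}$ lying over
$[Q]$ are the $[Q,R]$ with $R\in\cV^l$, each occurring once. Thus
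\begin{equation}\label{unfold}
\sum_{[Q,R]}=\sum_{[Q]}\ \sum_{R\in\cV^l}
\end{equation}
on nonnegative invariant functions. A {\bf kernel} will mean a
$\G$-invariant function $G\colon\cV^2\to[0,\infty)$ with
$\|G\|_2<\infty$. For $f\ge0$ on $\cV$ let
$(f*G)(y)=\sum_x f(x)G(x,y)$. Section~\ref{proof} is devoted to the next
statement.

\begin{thm}\label{kernel-thm}
If the kernel $G$ is supported on pairs of shape $(m,n)$, then
$\|f*G\|_2\le N(m,n)\|f\|_2\|G\|_2$ for every nonnegative
$f\in\ell^2(\cV)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\beta,\gamma\in\G$ set $f'(\beta v_0)=|f(\beta)|$ and
$G(\beta v_0,\gamma v_0)=|g(\beta^{-1}\gamma)|$, and extend both functions
by zero. Then $\|f'\|_2=\|f\|_2$, $\|G\|_2=\|g\|_2$ and
$|(f*g)(\gamma)|\le(f'*G)(\gamma v_0)$. The kernel $G$ is supported on
pairs of shape $(m,n)$, so Theorem~\ref{kernel-thm} applies.
\end{proof}

\begin{cor}[\cite{RRS}]
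The group $\G$ has property~(RD) for the length
$L(\gamma)=d(v_0,\gamma v_0)$.
\end{cor}

\begin{proof}
Split $g\in\CC\G$ according to shape. As $N(m,n)\le(1+m+n)^3$, we get
$\|f*g\|_2\le K\|f\|_2\|(1+L)^5g\|_2$ with
$K^2=\sum_{m,n}(1+m+n)^{-4}<\infty$.
\end{proof}

\subsection{The core of a triple of vertices}

Let $\cS=\{(0,0)\}$ in type $\tA_1\times\tA_1$, and let
$\cS=\{(\ell,0),(0,\ell):\ell\in\NN\}$ in type~$\tA_2$.

\begin{defn}
A {\bf core} of $(x,y,z)\in\cV^3$ is a triple $(a,b,c)\in\cV^3$ such that
\begin{gather}
(x,a,b,y),\quad (y,b,c,z),\quad (z,c,a,x)\quad\text{are geodesic,}
\label{core1}\\
\sh(a,b)=\sh(b,c)=\sh(c,a)\in\cS. \label{core2}
\end{gather}
\end{defn}

\begin{lem}\label{core}
Every triple of vertices has a core.
\end{lem}

\begin{proof}
In a product of trees let $a=b=c$ be the coordinatewise median.

In type $\tA_2$, choose $(a,b,c)$ of least perimeter subject to
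\eqref{core1}, a condition which $(x,y,z)$ itself satisfies. No neighbour
of $a$ is closer than $a$ to both $b$ and~$c$, since it could replace~$a$.
The same holds at $b$ and at~$c$. We use only this property, which is
symmetric in the three vertices.

Write $b=a+ie_1+je_2$ in an apartment $\cA$, as in \eqref{coords}. Let $r$
be the retraction onto $\cA$ given by $C=\{a,a+e_1,a+e_2\}$, and put
$\varphi(v)=d(v,r(c))$ for vertices $v$ of~$\cA$. Then
$\varphi(v)\le d(v,c)$, with equality on~$C$. The graph metric of $\cA$
comes from the norm whose unit ball is the hexagon spanned by the six edge
vectors. So $\varphi$ extends to a convex function on the plane, which is
affine and nonconstant on each of the six sectors at $r(c)$, and hence
on~$C$. In particular the increments
\[
\delta_k=\varphi(a+e_k)-\varphi(a)=d(a+e_k,c)-d(a,c)\qquad(k=1,2)
\]
are not both zero. A convex function dominates any affine function with
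which it agrees on a nonempty open set, so
\begin{equation}\label{convex}
d(b,c)\ \ge\ \varphi(b)\ \ge\ d(a,c)+i\delta_1+j\delta_2 .
\end{equation}

If $i>0$ then $a+e_1$ is closer than $a$ to $b$, which forces
$\delta_1\ge0$. Likewise $j>0$ forces $\delta_2\ge0$. Hence
$d(b,c)\ge d(a,c)$, and by symmetry the three sides have a common
length~$\ell$. Now \eqref{convex} gives $\varphi(b)=\ell$ and
$i\delta_1=j\delta_2=0$, so $i=0$ or $j=0$. By symmetry, each side has
shape $(\ell,0)$ or $(0,\ell)$.

Suppose that $\ell>0$ and $\sh(a,b)=\sh(a,c)$. Since
$\sh(a,c)=\sh(a,r(c))$, the vectors $b-a$ and $r(c)-a$ point along edges
at an angle of $0$ or $2\pi/3$. Then $\varphi(b)$ is $0$ or $2\ell$, a
contradiction. Therefore $\sh(a,b)=\sh(a,c)^*=\sh(c,a)$, and
\eqref{core2} follows by symmetry.
\end{proof}

\section{The $\tA_1\times\tA_1$ and $\tA_2$ Cases}\label{proof}

\subsection*{Proof of Theorem~\ref{kernel-thm}}

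Fix $\lambda=(m,n)$ and write $N=N(m,n)$. Define the set of
{\bf patterns}
\[
\cP=\{(\kappa,\eps)\in\NN^2\times\cS : \kappa+\eps\le\lambda\}.
\]
A given sum $\kappa+\eps=(i,j)$ arises from one pattern in type
$\tA_1\times\tA_1$, and from $i+j+1$ patterns in type~$\tA_2$. Summing
over $i\le m$ and $j\le n$ shows that $\#\cP=N$.

For each triple $(x,y,z)$ with $\sh(x,y)=\lambda$ choose a core $(a,b,c)$,
in any manner, and call $(\sh(x,a),\sh(a,b))$ the pattern of the triple.
It lies in $\cP$ by Lemma~\ref{between}.

Given $\kappa,\eta\in\NN^2$ and $Q=(x,a,a',x')\in\cV^4$, let
$Y_{\kappa,\eta}(Q)$ be the set of those $y\in\cV$ for which there is a
vertex $u$ such that
\begin{equation}\label{fork}
\begin{gathered}
(x,a,u,y),\quad (x',a',u,y),\quad (a,u,a')\quad\text{are geodesic,}\\
\sh(x,a)=\sh(x',a')=\kappa,\qquad \sh(a,u)=\sh(a',u)=\eta .
\end{gathered}
\end{equation}
This describes the upper half of Figure~\ref{fig}. Two triples with the
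same pattern produce the whole figure.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (-4,0)--(-1.73,0)--(0,1)--(1.73,0)--(4,0);
\draw (-1.73,0)--(0,-1)--(1.73,0);
\draw (0,1)--(0,2.4);
\draw (0,-1)--(0,-2.4);
\foreach \p in {(-4,0),(-1.73,0),(1.73,0),(4,0),(0,1),(0,1.7),(0,2.4),
(0,-1),(0,-1.7),(0,-2.4)} \fill \p circle (2pt);
\node[left] at (-4,0) {$x$};      \node[right] at (4,0) {$x'$};
\node[above] at (-1.85,0) {$a$};  \node[above] at (1.9,0) {$a'$};
\node[right] at (0,1.15) {$u$};   \node[right] at (0,-1.15) {$w$};
\node[right] at (0,1.75) {$b$};   \node[right] at (0,-1.7) {$c$};
\node[right] at (0,2.4) {$y$};    \node[right] at (0,-2.4) {$z$};
\node[below] at (-2.9,0) {$\kappa$}; \node[below] at (2.9,0) {$\kappa$};
\node at (-1,0.85) {$\eta$};      \node at (1,0.85) {$\eta$};
\node at (-1.05,-0.9) {$\eta^*$}; \node at (1.15,-0.9) {$\eta^*$};
\end{tikzpicture}
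\caption{Two triples $(x,y,z)$ and $(x',y,z)$ with the same pattern.}
\label{fig}
\end{figure}

\begin{lem}\label{rhombus}
Suppose that $\sh(x,y)=\sh(x',y)=\lambda$ and that $(x,y,z)$ and
$(x',y,z)$ have the same pattern. Then there are $(\kappa,\eta)\in\cP$ and
$Q=(x,a,a',x')$ with
\[
y\in Y_{\kappa,\eta}(Q)\qquad\text{and}\qquad z\in Y_{\kappa,\eta^*}(Q).
\]
\end{lem}

\begin{proof}
Let $(a,b,c)$ and $(a',b',c')$ be the cores and $(\kappa,\eps)$ the
pattern. Both $(y,b,c,z)$ and $(y,b',c',z)$ are geodesic, and in each the
first two steps have shapes $(\lambda-\kappa-\eps)^*$ and~$\eps$. So
$b=b'$ and $c=c'$ by Lemma~\ref{between}.

Consider a core of $(a,b,a')$. By Lemma~\ref{between}, the common shape of
its sides is at most $\sh(a,b)=\eps$ and at most $\sh(b,a')=\eps^*$. As
$\eps\in\cS$, that shape is zero. The core is thus a single vertex $u$,
and $(a,u,b)$, $(a',u,b)$ and $(a,u,a')$ are geodesic. Hence \eqref{fork}
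holds with $\eta=\eps-\sh(u,b)$. Since $\eta\le\eps$, we have
$(\kappa,\eta)\in\cP$.

The same argument with $c,z,\eps^*$ in place of $b,y,\eps$ gives a vertex
$w$ showing that $z\in Y_{\kappa,\theta}(Q)$ for some $\theta\le\eps^*$.
Now $2|\theta|=d(a,a')=2|\eta^*|$. Both $\theta$ and $\eta^*$ are at most
$\eps^*$, which has a zero coordinate, so $\theta=\eta^*$.
\end{proof}

For a kernel $H$ define a $\G$-invariant function of $Q=(x,a,a',x')$ by
\[
H_{\kappa,\eta}(Q)=\sum_{y\in Y_{\kappa,\eta}(Q)}H(x,y)H(x',y).
\]

\begin{lem}\label{half}
For every kernel $H$ and all $\kappa,\eta\in\NN^2$ we have
$\|H_{\kappa,\eta}\|_2\le\|H\|_2^2$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{unfold},
\[
\|H_{\kappa,\eta}\|_2^2\le
\sum_{\substack{[Q,y,y']\\ y,y'\in Y_{\kappa,\eta}(Q)}}
H(x,y)^2H(x',y')^2 .
\]
The right side is at most $\|H\|_2^4$ provided that the map
$[Q,y,y']\mapsto([x,y],[x',y'])$ is injective on the range of summation.

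By Lemma~\ref{between} the vertex $u$ in \eqref{fork} is determined by
$(a,a')$, so it is the same for $y$ and for~$y'$. By the same lemma,
$(x,y)$ determines $a$ and $u$, while $(x',y')$ determines $a'$ and~$u$.
Suppose that a second tuple has the pairs $\beta(x,y)$ and
$\gamma(x',y')$, with $\beta,\gamma\in\G$. It must then be
$(\beta x,\beta a,\gamma a',\gamma x',\beta y,\gamma y')$, and
$\beta u=\gamma u$. The action is free, so $\beta=\gamma$ and the two
tuples lie in one orbit.
\end{proof}

Now let $f$ and $G$ be as in the theorem. Define a kernel $F$ by
$F(\gamma x,\gamma v_0)=f(x)$ for $x\in\cV$ and $\gamma\in\G$, and by
$F(x,z)=0$ for $z\notin\G v_0$. Then $\|F\|_2=\|f\|_2$.

For $x,x'$ with $\sh(x,y)=\sh(x',y)=\lambda$, write $x\sim_y x'$ if
$(x,y,v_0)$ and $(x',y,v_0)$ have the same pattern. This relation splits
the sum defining $(f*G)(y)$ into at most $N$ parts, so the
Cauchy--Schwarz inequality gives
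\[
\|f*G\|_2^2\le N\sum_{y}\ \sum_{x\sim_y x'}
G(x,y)G(x',y)\,F(x,v_0)F(x',v_0).
\]
To each triple $(x,x',y)$ in this sum, Lemma~\ref{rhombus} attaches a
pattern $(\kappa,\eta)$ and a quadruple~$Q$. Different triples give
different orbits $[Q,y,v_0]$, because only the identity fixes~$v_0$. All
terms are nonnegative, so by \eqref{unfold}
\begin{align*}
\|f*G\|_2^2
&\le N\sum_{(\kappa,\eta)\in\cP}\ \sum_{[Q]}\
\sum_{\substack{y\in Y_{\kappa,\eta}(Q)\\ z\in Y_{\kappa,\eta^*}(Q)}}
G(x,y)G(x',y)\,F(x,z)F(x',z)\\
&= N\sum_{(\kappa,\eta)\in\cP}\ \sum_{[Q]}
G_{\kappa,\eta}(Q)\,F_{\kappa,\eta^*}(Q)\\
&\le N^2\,\|G\|_2^2\,\|f\|_2^2 .
\end{align*}
The last step uses the Cauchy--Schwarz inequality, Lemma~\ref{half} and
$\#\cP=N$. Theorem~\ref{kernel-thm} is proved. \hfill$\qedsymbol$

\begin{remark}
Estimating each pattern $(\kappa,\eps)$ on its own would cost a factor
$\sqrt{|\eps|+1}$, since there are $|\eps|+1$ shapes $\eta\le\eps$. This
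is the square root in \cite{RRS}. It does not appear above because
$Y_{\kappa,\eta}(Q)$ makes no reference to $\eps$, so that one inner
product accounts for all $\eps\ge\eta$.
\end{remark}

\section{Simply transitive actions and optimality}\label{transitive}

Known formulas for radial functions show that the constant cannot be
lowered. This section is not needed for the proof of Theorem~\ref{main}.
If $\G$ is simply transitive on $\cV$ and $g$ is the indicator function of
the elements of shape $(m,n)$, then convolution by $g$ is the operator
$A_{m,n}$ on $\ell^2(\cV)$ whose matrix is the indicator function of the
pairs of that shape.

\subsection{The case of {\boldmath$\tA_1\times\tA_1$} buildings}

Here optimality was already noted in \cite{RRS}. In a free group whose
Cayley tree has degree $q+1$, the sphere of radius $n\ge1$ has
$(q+1)q^{n-1}$ elements, and convolution by its indicator function has
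norm $q^{n/2}(n+1-(n-1)/q)$ \cite{Coh}. For a product of two such groups,
$\|A_{m,n}\|/\|g\|_2$ therefore tends to $(m+1)(n+1)$ as $q\to\infty$.

\subsection{The case of {\boldmath$\tA_2$} buildings}

Radial functions are what suggested the conjecture in \cite{RRS}. For each
prime power $q$, some subgroup of $\mathrm{PGL}_3(\FF_q((t)))$ is simply
transitive on the vertices of the associated building \cite{CMSZ}, and it
preserves shapes. Macdonald's theory of spherical functions (see
\cite[Chapter~V]{Mac}, and \cite[\S6]{Par} for the operator norm) gives
\[
\|A_{m,n}\|=q^{m+n}P_{(m+n,n,0)}(1,1,1;q^{-1}),\qquad
\|g\|_2=q^{m+n}\bigl(1+O(q^{-1})\bigr),
\]
where $P_\mu$ is the Hall--Littlewood polynomial. At parameter $0$ this is
the Schur polynomial~$s_\mu$. So as $q\to\infty$ the ratio
$\|A_{m,n}\|/\|g\|_2$ tends to $s_{(m+n,n,0)}(1,1,1)$, which equals
$N(m,n)$ by Weyl's dimension formula.

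\begin{thebibliography}{CCHO}

\bibitem[AB]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and
Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BN]{BN} A.~Boyer and T.~Nguyen, Property RD for $\tA_2$ groups
and boundary representations, arXiv:2610.26506 (2026).

\bibitem[CMSZ]{CMSZ} D.~I.~Cartwright, A.~M.~Mantero, T.~Steger and
A.~Zappa, Groups acting simply transitively on the vertices of a building
of type $\tA_2$, I, \emph{Geom. Dedicata} 47 (1993), 143--166.

\bibitem[CCHO]{CCHO} J.~Chalopin, V.~Chepoi, H.~Hirai and D.~Osajda,
Weakly modular graphs and nonpositive curvature, \emph{Mem. Amer. Math.
Soc.} 268 (2020); arXiv:1409.3892.

\bibitem[Cha]{Cha} I.~Chatterji, Property (RD) for cocompact lattices in a
finite product of rank one Lie groups with some rank two Lie groups,
\emph{Geom. Dedicata} 96 (2003), 161--177; arXiv:math/0107001.

\bibitem[Coh]{Coh} J.~M.~Cohen, Operator norms on free groups,
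\emph{Boll. Un. Mat. Ital. B} (6) 1 (1982), 1055--1065.

\bibitem[Hag]{Hag} U.~Haagerup, An example of a non nuclear $C^*$-algebra,
which has the metric approximation property, \emph{Invent. Math.} 50
(1979), 279--293.

\bibitem[Har]{Harp} P.~de la Harpe, Groupes hyperboliques, alg\`ebres
d'op\'erateurs et un th\'eor\`eme de Jolissaint, \emph{C. R. Acad. Sci.
Paris S\'er. I} 307 (1988), 771--774.

\bibitem[Jo]{Jo} P.~Jolissaint, Rapidly decreasing functions in reduced
$C^*$-algebras of groups, \emph{Trans. Amer. Math. Soc.} 317 (1990),
167--196.

\bibitem[Laf]{Laf} V.~Lafforgue, A proof of property (RD) for cocompact
lattices of $\mathrm{SL}(3,\mathbb R)$ and $\mathrm{SL}(3,\CC)$,
\emph{J. Lie Theory} 10 (2000), 255--267.

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric Functions and Hall
Polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Par]{Par} J.~Parkinson, Spherical harmonic analysis on affine
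buildings, \emph{Math. Z.} 253 (2006), 571--606; arXiv:math/0604058.

\bibitem[RRS]{RRS} J.~Ramagge, G.~Robertson and T.~Steger, A Haagerup
inequality for $\tA_1\times\tA_1$ and $\tA_2$ buildings, \emph{Geom.
Funct. Anal.} 8 (1998), 702--731; arXiv:1302.5598.

\bibitem[Tal]{Tal} M.~Talbi, In\'egalit\'e de Haagerup, groupo\"{\i}des et
immeubles euclidiens, \emph{C. R. Acad. Sci. Paris S\'er. I} 335 (2002),
233--236.

\end{thebibliography}

\end{document}
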